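\documentclass{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{geometry}

\newtheorem{problem}{Problem}[section]
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\MR}{\mathcal{R}}
\newcommand{\MV}{\mathcal{V}}
\newcommand{\MH}{\mathcal{H}}
\newcommand{\MS}{\mathcal{S}}
\newcommand{\iddbar}{\sqrt{-1}\,\partial\overline\partial}
\newcommand{\ib}{{\bar\imath}}
\newcommand{\jb}{{\bar\jmath}}

\title{A Short Proof of the Metric Lower Bound Estimate for Geodesics in the Space of K\"ahler Potentials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of J.~Hu's theorem that the metrics along a weak geodesic stay uniformly positive when its endpoints are small in $C^2$. The proof shows that, for the approximating Monge-Amp\`ere equations, the squared norm of the fibrewise $2$-jet of a solution is subharmonic wherever it is small. It also removes Hu's restriction on the size of the right-hand side and of the domain.
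\end{abstract}

\section{Introduction}
\subsection{Background and Subject}\label{sec:background}
Our subject is the positivity of the K\"ahler forms along a weak geodesic. Let $(\MV,\omega_0)$ be a compact connected K\"ahler manifold of complex dimension $n$, and let
\[
\MH=\{\varphi\in C^\infty(\MV)\mid \omega_0+\iddbar\varphi>0\}.
\]
Semmes \cite{Semmes} and Donaldson \cite{Donaldson} identified the geodesic equation of Mabuchi's metric \cite{Mabuchi} on $\MH$ with a complex Monge-Amp\`ere equation. Write $\MS=\{\zeta\in\mathbb C\mid 0<\operatorname{Re}\zeta<1\}$, and write $\Omega_0$ for the pull-back of $\omega_0$ to a product with $\MV$.

\begin{problem}[Weak Geodesics]\label{prob:geodesic}
For $\varphi_0,\varphi_1\in\MH$, find a continuous function $\Phi$ on $\overline\MS\times\MV$, independent of $\operatorname{Im}\zeta$ and equal to $\varphi_k$ where $\operatorname{Re}\zeta=k$, such that in the weak sense
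\[
\Omega_0+\iddbar\Phi\geq0,\qquad (\Omega_0+\iddbar\Phi)^{n+1}=0\qquad\text{in }\MS\times\MV.
\]
\end{problem}

This problem is approximated by the following elliptic one.

\begin{problem}[The Non-Degenerate Dirichlet Problem]\label{prob:eps}
Let $\MR\subset\mathbb C$ be a smoothly bounded, relatively compact domain with coordinate $\tau$. Let $\epsilon>0$, and let $F\in C^\infty(\partial\MR\times\MV)$ have $F(\tau,\ast)\in\MH$ for all $\tau\in\partial\MR$. Find $\Phi$ with $\Omega_0+\iddbar\Phi>0$ and
\begin{align*}
(\Omega_0+\iddbar\Phi)^{n+1}&=\epsilon\sqrt{-1}\,d\tau\wedge d\bar\tau\wedge\Omega_0^n&&\text{in }\MR\times\MV,\\
\Phi&=F&&\text{on }\partial\MR\times\MV.
\end{align*}
\end{problem}

Apart from linear elliptic theory \cite{GT}, we use only two standard facts about these problems; see \cite{Chen,GuanLi,Blocki}.
\begin{itemize}
\item[(A)] Problem \ref{prob:eps} has a solution in $C^\infty(\overline\MR\times\MV)$, and no other solution in $C^2(\overline\MR\times\MV)$.
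\item[(B)] Take $\MR=\{1<|\tau|<e\}$ and $F=\varphi_k$ on $\{|\tau|=e^k\}$, $k=0,1$, and call the solution $\Phi^\epsilon$. As $\epsilon\to0$, the functions $\Phi^\epsilon(e^\zeta,\ast)$ converge uniformly to the unique solution of Problem \ref{prob:geodesic}.
\end{itemize}

Weak geodesics are $C^{1,1}$ by the work of Chen \cite{Chen}, B\l ocki \cite{Blocki} and Chu, Tosatti and Weinkove \cite{CTW}, and they need not be $C^2$ \cite{LV,DL}. These estimates bound $\omega_0+\iddbar\Phi(\zeta,\ast)$ from above only, and in general there is no positive lower bound. Ross and Witt Nystr\"om \cite{RW} found degenerate solutions of the homogeneous equation over a disc. Recently Xiao and Yao \cite{XY} and Guo and Sheng \cite{GS} found degenerate geodesics with endpoints in $\MH$.

In the positive direction, Chen, Feldman and Hu \cite{CFH} obtained a lower bound for endpoints that are small in a higher order norm. Hu \cite{Hu} then proved that smallness in $C^2$ suffices, and in \cite{HuAffine} he replaced smallness by a convexity condition in the flat case. The proof in \cite{Hu}, the only one we know of on a general K\"ahler manifold, rests on a long tensor computation. Our aim is to do without that computation.

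\subsection{Main Results of the Paper}
Let $R$ be the curvature tensor of $\omega_0$. With all norms taken with respect to $\omega_0$, put
\[
\kappa=\max|R|+\max|\nabla R|,\qquad |f|_{C^2}=\max|f|+\max|\nabla f|+\max|\nabla^2f|.
\]

\begin{theorem}[Lower Bound for the Non-Degenerate Problem]\label{thm:eps}
There is a constant $c>0$, depending only on $n$, for which the following holds with $\hat\delta=c^2/(1+\kappa)$. If
\[
|F(\tau,\ast)|_{C^2}<\hat\delta\qquad\text{for all }\tau\in\partial\MR,
\]
then for every $\epsilon>0$ the solution of Problem \ref{prob:eps} satisfies
\[
\tfrac12\omega_0<\omega_0+\iddbar\Phi(\tau,\ast)<\tfrac32\omega_0\qquad\text{for all }\tau\in\MR.
\]
\end{theorem}

This contains Theorem 1.1 of \cite{Hu}, where it is also assumed that $\epsilon<\hat\delta/(\operatorname{diam}\MR)^2$. Letting $\epsilon\to0$ gives Theorem 1.2 of \cite{Hu}:

\begin{theorem}[Lower Bound for Geodesics]\label{thm:geodesic}
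If $\varphi_0,\varphi_1\in\MH$ and $|\varphi_0|_{C^2}+|\varphi_1|_{C^2}<\hat\delta$, then the solution of Problem \ref{prob:geodesic} satisfies
\[
\omega_0+\iddbar\Phi(\zeta,\ast)\geq\tfrac12\omega_0
\]
as currents on $\MV$, for all $\zeta\in\MS$.
\end{theorem}

\subsection{Notation}\label{sec:notation}
We first absorb $\epsilon$ into the background metric. Let $\rho$ solve $\rho_{\tau\bar\tau}=\epsilon/(n+1)$ in $\MR$ with $\rho=0$ on $\partial\MR$. On $M=\overline\MR\times\MV$ put
\[
\Psi=\Phi-\rho,\qquad \Omega=\Omega_0+\frac{\epsilon}{n+1}\sqrt{-1}\,d\tau\wedge d\bar\tau.
\]
Then $\Omega$ is a product K\"ahler metric, and Problem \ref{prob:eps} reads
\begin{equation}\label{eq:MA}
(\Omega+\iddbar\Psi)^{n+1}=\Omega^{n+1}\quad\text{in }M,\qquad \Psi=F\quad\text{on }\partial M.
\end{equation}
We call the metrics of $\Omega$ and $\Omega+\iddbar\Psi$ respectively $b$ and $h$. Norms and covariant derivatives always refer to $b$, and tensors are extended complex multilinearly. Subscripts denote covariant derivatives, taken from left to right. Thus $h(Y,\bar Z)=b(Y,\bar Z)+\Psi_{Y\bar Z}$ for $Y,Z$ of type $(1,0)$.

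A vector is \emph{vertical} if it is tangent to $\MV$, and $Y'$ is the vertical component of $Y$. The curvature $R(Y,Z)=[\nabla_Y,\nabla_Z]-\nabla_{[Y,Z]}$ of $b$ is pulled back from $\MV$. So $R$ and $\nabla R$ take vertical values and depend only on the vertical components of their arguments.

Let $P$ and $H$ be the restrictions of $\nabla\Psi$ and $\nabla^2\Psi$ to vertical vectors. They are the differential and the real Hessian of $\Phi(\tau,\ast)$ on $\MV$. The vertical bundle is parallel, so $P_Y(v)=\Psi_{vY}$ and $H_Y(v,w)=\Psi_{vwY}$ for vertical $v,w$, and likewise for second derivatives.

At a point, let $e_0,\dots,e_n$ be an $h$-unitary basis of $T^{1,0}M$. The subscripts $i,\ib$ stand for $e_i,\bar e_i$, with $0\le i,j\le n$ and $1\le\alpha,\beta\le n$. For a real tensor $S$, the quantities
\[
LS=\sum_iS_{i\ib},\qquad |DS|^2=\sum_i|S_i|^2
\]
do not depend on the basis, and the Leibniz rule gives
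\begin{equation}\label{eq:Leibniz}
\tfrac12L|S|^2\geq|DS|^2-|S|\,|LS|.
\end{equation}
On functions, $L$ is the complex Laplacian of $h$. Finally, we set
\[
\mu=|P|+|H|,\qquad N^2=|DP|^2+|DH|^2,\qquad E=N^2+\kappa\mu.
\]
The letter $C$, and the constants implicit in $O(\cdot)$, depend only on $n$.

\subsection{Structure of the Paper}
In section \ref{sec:equations} we prove that $L\Psi=O(N^2)$ and that $LP$ and $LH$ are $O(E)$. In section \ref{sec:estimates} we deduce a maximum principle for
\[
Q=\Psi^2+|P|^2+|H|^2,
\]
and both theorems follow.

The plan of applying the maximum principle to a sum of squares of fibre derivatives, and then deforming the boundary data to zero, is Hu's \cite{Hu}. He measures these derivatives with the unknown fibre metric, derives exact equations for each type of component, and finds cancellations among the resulting terms.

We use instead a classical observation from the theory of elliptic systems (see for example \cite{HW}): if $|LS|\le C|DS|^2$, then $|S|^2$ is subharmonic where $S$ is small, by \eqref{eq:Leibniz}. So only the size of the nonlinear terms matters. To find it we differentiate the logarithm of the determinant twice, as in the usual $C^{1,1}$ estimates \cite{Blocki,CTW}, and read the result in an $h$-unitary frame with $n$ vertical vectors. The remaining vector $e_0$ causes two difficulties, and each is settled in a line. Its vertical component is controlled by orthogonality, and the one third derivative that is not seen by $DH$ is given by a trace identity. The term $\Psi^2$ in $Q$ replaces the barrier function of \cite{Hu}, which is why $\epsilon$ may be arbitrary.

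\section{Equations for $\Psi$, $P$ and $H$}\label{sec:equations}
Throughout this section we assume $\kappa\le1$, and we work at a point where $\mu\le\frac12$.

\subsection{The Frame}
Let $\lambda_1,\dots,\lambda_n$ be the eigenvalues of $h$ with respect to $b$ on vertical vectors. Then
\begin{equation}\label{eq:lambda}
|\lambda_\alpha-1|\le|H|\le\tfrac12.
\end{equation}
Choose the $h$-unitary basis so that $e_1,\dots,e_n$ are corresponding vertical eigenvectors. They are $b$-orthogonal, and $|e_\alpha|^2=1/\lambda_\alpha\in[\frac23,2]$. Since $\Psi_\alpha=P(e_\alpha)$ and $P_\alpha=H(\cdot,e_\alpha)$, and $P,H$ are real,
\begin{equation}\label{eq:lower}
|P|^2=2\sum_\alpha\lambda_\alpha|\Psi_\alpha|^2\le3|D\Psi|^2,\qquad
|H|^2=2\sum_\alpha\lambda_\alpha|P_\alpha|^2\le3N^2.
\end{equation}
The vector $e_0$ is $h$-orthogonal to every vertical vector, in particular to $e_0'$. Hence
\[
0=h(e_0,\overline{e_0'})=|e_0'|^2+P_0(\overline{e_0'}),
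\]
and so
\begin{equation}\label{eq:tilt}
|e_0'|\le|P_0|\le N.
\end{equation}
It follows that $\mu|e_i'|^2+|P_i||e_i'|$ is at most $2N^2$ for $i=0$. For $i\geq1$ it is at most $4\mu$, because $|P_\alpha|\le|H||e_\alpha|$. Therefore
\begin{equation}\label{eq:errors}
\kappa\mu|e_i'|^2+\kappa|P_i||e_i'|\le4E\qquad\text{for all }i.
\end{equation}

\subsection{The Equation for $\Psi$}
\begin{lemma}\label{lem:Psi}
$|L\Psi|\le CN^2$.
\end{lemma}
\begin{proof}
By \eqref{eq:MA}, the Gram determinant of $e_0,\dots,e_n$ with respect to $b$ is $1$. Replacing $e_0$ by $e_0-e_0'$ keeps this determinant and makes the basis $b$-orthogonal. Thus
\begin{equation}\label{eq:volume}
|e_0-e_0'|^2=\lambda_1\cdots\lambda_n.
\end{equation}
Since $\Psi_{i\ib}=1-|e_i|^2$, we get
\[
L\Psi=\Big(n+1-\sum_\alpha\lambda_\alpha^{-1}-\lambda_1\cdots\lambda_n\Big)-|e_0'|^2.
\]
The function of $\lambda$ in parentheses vanishes at $(1,\dots,1)$ together with its gradient. By \eqref{eq:lambda} it is $O(|H|^2)$. Now apply \eqref{eq:lower} and \eqref{eq:tilt}.
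\end{proof}

\subsection{The Equations for $P$ and $H$}
\begin{lemma}\label{lem:PH}
$|LP|+|LH|\le CE$.
\end{lemma}
\begin{proof}
Let $v,w$ be real vertical unit vectors. Equation \eqref{eq:MA} says that $\log\det(b^{-1}h)=0$, and $b$ is parallel. Differentiating once and twice gives
\begin{equation}\label{eq:diff}
\sum_i\Psi_{i\ib v}=0,\qquad \sum_i\Psi_{i\ib vw}=\sum_{i,j}\Psi_{i\jb v}\Psi_{j\ib w}.
\end{equation}

We move $v$ and $w$ to the front. For any vectors $Y,Z$, the symmetry of $\nabla^2\Psi$ and the Ricci identity give
\begin{equation}\label{eq:third}
\Psi_{YZv}-\Psi_{vYZ}=P(R(Z,v)Y),
\end{equation}
and
\begin{equation}\label{eq:fourth}
\begin{aligned}
\Psi_{YZvw}-\Psi_{vYZw}&=H(R(Z,v)Y,w)+P((\nabla_wR)(Z,v)Y),\\
\Psi_{vYZw}-\Psi_{vYwZ}&=P_Y(R(Z,w)v)+H(v,R(Z,w)Y),\\
\Psi_{vYwZ}-\Psi_{vwYZ}&=P_Z(R(Y,w)v)+P((\nabla_ZR)(Y,w)v).
\end{aligned}
\end{equation}
Here the first line is the derivative of \eqref{eq:third}, the second is the Ricci identity for $\nabla^2\Psi$, and the third is the derivative of $\Psi_{vYw}-\Psi_{vwY}=P(R(Y,w)v)$.

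Take $Y=e_i$ and $Z=\bar e_i$. Each term on the right of \eqref{eq:third} and \eqref{eq:fourth} is bounded by $\kappa\mu|e_i'|^2$ or by $\kappa|P_i||e_i'|$, so it is $O(E)$ by \eqref{eq:errors}. Summing over $i$ and using \eqref{eq:diff}, we obtain
\[
(LP)(v)=O(E),\qquad (LH)(v,w)=\sum_{i,j}\Psi_{i\jb v}\Psi_{j\ib w}+O(E).
\]

It remains to show that $|\Psi_{i\jb v}|^2\le CE$ for all $i,j$ and all real vertical unit vectors $v$. If $j=\beta\geq1$, then \eqref{eq:third} with $Y=\bar e_\beta$ and $Z=e_i$ gives
\[
\Psi_{i\bar\beta v}=H_i(v,\bar e_\beta)+P(R(e_i,v)\bar e_\beta).
\]
Hence $|\Psi_{i\bar\beta v}|^2\le C(N^2+\kappa^2\mu^2|e_i'|^2)\le CE$, by $\kappa\mu\le1$ and \eqref{eq:errors}. The case $i\geq1$ follows by complex conjugation. The only component left is $\Psi_{0\bar0v}$, and by \eqref{eq:diff} it equals $-\sum_\alpha\Psi_{\alpha\bar\alpha v}$, which has just been bounded.
\end{proof}

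\section{Estimates of the Fibre Derivatives}\label{sec:estimates}
\subsection{Subharmonicity of $Q$}
\begin{proposition}\label{prop:sub}
There is $c\in(0,\frac14]$, depending only on $n$, such that if $\kappa\le c$, then $LQ\geq0$ at every point where $Q\le c^2$.
\end{proposition}
\begin{proof}
At such a point $\mu\le2\sqrt Q\le\frac12$, so section \ref{sec:equations} applies. By \eqref{eq:Leibniz} and Lemmas \ref{lem:Psi} and \ref{lem:PH},
\[
\tfrac12LQ\geq|D\Psi|^2+N^2-C|\Psi|N^2-C\mu(N^2+\kappa\mu).
\]
By \eqref{eq:lower}, $\mu^2\le6(|D\Psi|^2+N^2)$. Hence
\[
\tfrac12LQ\geq\big(1-C\sqrt Q-C\kappa\big)\big(|D\Psi|^2+N^2\big),
\]
and this is non-negative if $c$ is small.
\end{proof}

\subsection{Estimating $Q$}
\begin{proposition}\label{prop:max}
If $\kappa\le c$ and $\max_{\partial M}Q<c^2$, then $\max_MQ=\max_{\partial M}Q$.
\end{proposition}
\begin{proof}
For $t\in[0,1]$ we have $tF(\tau,\ast)\in\MH$, so by (A) equation \eqref{eq:MA} has a unique solution $\Psi^t$ with boundary value $tF$. In particular $\Psi^0=0$.

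The map $t\mapsto\Psi^t$ is continuous into $C^{2,1/2}(M)$. Indeed, the linearization of $\log\det(b^{-1}h)$ at $\Psi^t$ is its operator $L$, whose Dirichlet problem is uniquely solvable in H\"older spaces. The implicit function theorem therefore gives a continuous local branch of solutions through each $\Psi^t$, and by uniqueness this branch is our family.

Let $Q^t$ be the function $Q$ of $\Psi^t$, and let $m(t)=\max_MQ^t$. Then $m$ is continuous and $m(0)=0$. Whenever $m(t)\le c^2$, Proposition \ref{prop:sub} and the maximum principle give
\begin{equation}\label{eq:m}
m(t)=\max_{\partial M}Q^t=t^2\max_{\partial M}Q<c^2.
\end{equation}
So $m$ never takes the value $c^2$. Hence $m(1)<c^2$, and \eqref{eq:m} holds at $t=1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:eps}]
Multiply $\omega_0$, $\Phi$, $F$ and $\epsilon$ by $s=(1+\kappa)/c\geq1$. This preserves Problem \ref{prob:eps} and the desired conclusion. The quantities
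\[
|R|,\quad|\nabla R|,\quad|F|,\quad|\nabla F|,\quad|\nabla^2F|,
\]
with derivatives taken along $\MV$, are multiplied by $s^{-1}$, $s^{-3/2}$, $s$, $s^{1/2}$ and $1$ respectively. After this scaling we thus have $\kappa\le c$, and $\sqrt Q<s\hat\delta=c$ on $\partial M$. Proposition \ref{prop:max} gives $|H|<c\le\frac14$ on $M$. By \eqref{eq:lambda}, all the eigenvalues $\lambda_\alpha$ lie in $(\frac12,\frac32)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:geodesic}]
Theorem \ref{thm:eps} applies to the functions $\Phi^\epsilon$ in (B). It shows that $\frac12\omega_0+\iddbar\Phi^\epsilon(e^\zeta,\ast)\geq0$ for all $\epsilon>0$ and $\zeta\in\MS$. As an inequality of currents on $\MV$, this passes to the uniform limit.
\end{proof}

\begin{remark}
The argument of \cite{Hu} uses only the derivatives of $F$ along $\MV$, and not $\max|F|$. Under the restriction on $\epsilon$ made there, the same is true of ours. Scale so that $\kappa\le c$, and let $q=|P|^2+|H|^2$, $d=\operatorname{diam}\MR$ and $\tau_0\in\MR$. If $\max_Mq\le c^2$, then Lemma \ref{lem:PH} and \eqref{eq:volume} give
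\[
Lq\geq-Cq,\qquad L(\epsilon|\tau-\tau_0|^2)=(n+1)\lambda_1\cdots\lambda_n\geq2^{-n}.
\]
The maximum principle then yields $\max_Mq\le\max_{\partial M}q+C\epsilon d^2\max_Mq$. If $C\epsilon d^2\le\frac12$ and $\max_{\partial M}q<c^2/2$, the continuity argument above, applied to $q$, gives $\max_Mq\le2\max_{\partial M}q$.
\end{remark}

\end{document}
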